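\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Principal eigenvalue under large advection]
{Large advection limits of the principal eigenvalue for a linear time-periodic parabolic operator: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short and complete proofs of the three theorems of Liu, Lou, Peng and Zhou on the large advection limit of the principal eigenvalue of a time-periodic parabolic operator with Neumann boundary conditions. For nondegenerate and spatially degenerate advection, we show that the upper relaxed limit of the eigenfunctions is monotone along the drift, so that no global super-solution is needed. For temporally degenerate advection, one quadratic barrier gives the limit of the period map.
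\end{abstract}

\maketitle

\section{Introduction}\label{S1}
We study the periodic-parabolic eigenvalue problem
\begin{equation}\label{evp}
\begin{cases}
\partial_t\varphi-\partial_{xx}\varphi-\alpha\,\partial_xm\,\partial_x\varphi+V\varphi=\lambda\varphi&\text{in }(0,1)\times[0,T],\\
\partial_x\varphi(0,t)=\partial_x\varphi(1,t)=0&\text{on }[0,T],\\
\varphi(x,0)=\varphi(x,T)&\text{on }(0,1).
\end{cases}
\end{equation}
Here $\alpha>0$, and $m\in C^{2,0}([0,1]\times\mathbb R)$ and $V\in C([0,1]\times\mathbb R)$ are $T$-periodic in $t$. Exactly one eigenvalue $\lambda(\alpha)$, the principal eigenvalue, has a positive eigenfunction \cite{Hess}. Liu, Lou, Peng and Zhou \cite{LLPZ} found its limit as $\alpha\to\infty$ in three situations. Our purpose is to prove their three theorems more simply, under the same hypotheses.

\subsection{Background}
Problem \eqref{evp} is obtained by linearizing models for populations that drift in a seasonal environment, such as a river or a water column. The sign of $\lambda(\alpha)$ decides whether a small population grows \cite{CC,Hess}. The limit as $\alpha\to\infty$ identifies the parts of the habitat that matter when the drift is strong.

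\subsection{Previous work}
When $m$ and $V$ do not depend on $t$, the problem is variational. The limit was then found by Chen and Lou \cite{CL} for nondegenerate $m$, and by Peng and Zhou \cite{PZhou} for $m$ with flat pieces. Some restriction on $m$ is necessary, since the limit need not exist \cite{BXZZ}. In the time-periodic case, Peng and Zhao \cite{PZhao} treated advection that is strictly monotone in $x$.

The proofs in \cite{LLPZ} use generalized super- and sub-solutions on the whole domain, with corners in space and jumps in time. These are assembled region by region for several model configurations, and the general theorems are obtained by adapting the constructions. Global constructions are also used for small diffusion in \cite{LLPZ2} and for planar elliptic operators in \cite{LLZ}. We know of no other proof of the theorems below.

\subsection{Main results}
A point $(x,t)$ is \emph{spatially critical} if $x\in\{0,1\}$ or $\partial_xm(x,t)=0$. It is \emph{nondegenerate} if $\partial_xm$ and $\partial_{xx}m$ do not both vanish there. It is a \emph{spatially local maximum point} if $x$ is a local maximum point of $m(\cdot,t)$ on $[0,1]$. For a curve $\kappa:[0,T]\to[0,1]$, put
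$$\hat V(\kappa)=\frac1T\int_0^TV(\kappa(s),s)\dd s.$$
The following are Theorems 1.1--1.3 of \cite{LLPZ}, the second in more compact notation.

\begin{theo}\label{thm1}
Let every spatially critical point of $m$ be nondegenerate, and let the spatially local maximum points form the graphs of $\kappa_1,\dots,\kappa_N\in C^1([0,T])$. Then
$$\lim_{\alpha\to\infty}\lambda(\alpha)=\min_{1\le i\le N}\hat V(\kappa_i).$$
\end{theo}

For spatially degenerate advection, take $C^1$ curves $0=\kappa_0<\kappa_1<\dots<\kappa_{N+1}=1$ on $[0,T]$. Let $\mathbf A$, $\mathbf B$ and $\mathbf C$ be the sets of $i\in\{0,\dots,N\}$ for which $\partial_xm$ is, respectively, negative, zero and positive throughout
$$G_i=\{(x,t):\kappa_i(t)<x<\kappa_{i+1}(t)\}.$$
Let $\mathbf E$ be the set of $i\in\{0,\dots,N+1\}$ such that
$$(i=0\ \text{ or }\ i-1\in\mathbf C)\quad\text{and}\quad(i=N+1\ \text{ or }\ i\in\mathbf A).$$
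For $i\in\mathbf B$, let $\Lambda_i$ be the principal eigenvalue of the $T$-periodic problem
\begin{equation}\label{strip}
\partial_t\phi-\partial_{xx}\phi+V\phi=\lambda\phi\quad\text{in }G_i
\end{equation}
with the following boundary conditions: $\phi=0$ on the left side if $i-1\in\mathbf A$, $\phi=0$ on the right side if $i+1\in\mathbf C$, and $\partial_x\phi=0$ on any other side. In \cite{LLPZ} this number is written $\lambda_i^{\mathcal{NN}}$, $\lambda_i^{\mathcal{ND}}$, $\lambda_i^{\mathcal{DN}}$ or $\lambda_i^{\mathcal{DD}}$, according to the case.

\begin{theo}\label{thm2}
Suppose that $\partial_xm(\kappa_i(t),t)=0$ for $1\le i\le N$ and all $t$, that $\mathbf A\cup\mathbf B\cup\mathbf C=\{0,\dots,N\}$, and that none of these three sets contains two consecutive indices. Then
$$\lim_{\alpha\to\infty}\lambda(\alpha)=\min\Big\{\min_{i\in\mathbf E}\hat V(\kappa_i),\ \min_{i\in\mathbf B}\Lambda_i\Big\}.$$
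\end{theo}

For temporally degenerate advection, let $\partial_xm=b(t)$ and take $0=t_0<\dots<t_{N+1}=T$. Let $\mathbb A$, $\mathbb B$ and $\mathbb C$ be the sets of $i\in\{0,\dots,N\}$ for which $b$ is, respectively, negative, zero and positive throughout $(t_i,t_{i+1})$. Consider the problem of finding $\psi$, with $\partial_x\psi=0$ at $x=0,1$ and $\psi(\cdot,0)=\psi(\cdot,T)$, such that on each $(0,1)\times(t_i,t_{i+1}]$,
\begin{equation}\label{limit}
\left\{\begin{array}{lll}
\partial_t\psi+V(0,t)\psi=\lambda\psi,&\psi(x,t_i^+)=\psi(0,t_i),&\text{if }i\in\mathbb A,\\[2pt]
\partial_t\psi-\partial_{xx}\psi+V(x,t)\psi=\lambda\psi,\ \ &\psi(x,t_i^+)=\psi(x,t_i),\ \ &\text{if }i\in\mathbb B,\\[2pt]
\partial_t\psi+V(1,t)\psi=\lambda\psi,&\psi(x,t_i^+)=\psi(1,t_i),&\text{if }i\in\mathbb C.
\end{array}\right.
\end{equation}

\begin{theo}\label{thm3}
Suppose that $\mathbb A\cup\mathbb B\cup\mathbb C=\{0,\dots,N\}$. Then \eqref{limit} has a unique principal eigenvalue $\lambda_\infty$, and $\lambda(\alpha)\to\lambda_\infty$ as $\alpha\to\infty$.
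\end{theo}

\subsection{Discussion}
The simplification in Theorems \ref{thm1} and \ref{thm2} is that barriers from different regions are never joined. We pass instead to the upper relaxed limit $u$ of the normalized eigenfunctions, which does not decrease along the drift. If $\lambda(\alpha)$ stayed below the claimed limit, a local barrier would make $u$ vanish on each attracting curve or flat strip as soon as it vanishes downstream. Then $u$ would vanish off the repelling curves, and these cannot carry its maximum. The upper bound comes from the same local barrier with one sign reversed. In Theorem \ref{thm3}, we let $\alpha\to\infty$ in the initial value problem on each time interval separately, so no matching in time is needed.

Relaxed limits are due to Barles and Perthame \cite{BP}; we need only their definition. The local profiles are adapted from \cite{LLPZ}: a periodic factor with a parabola at an attracting curve, a concave parabola at a repelling curve, and a perturbed eigenfunction on a flat strip. Daners and Thornett \cite{DT} used convergence of period maps for large potentials. The limiting period map of Sect.~\ref{S5} appears in \cite[Appendix A]{LLPZ}, where it serves to construct $\lambda_\infty$. The only results we quote in the proofs are from standard linear parabolic theory.

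\subsection{Organization of the paper}
Sect.~\ref{S2} establishes three facts about relaxed limits. Theorems \ref{thm1} and \ref{thm2} are deduced from them in Sects.~\ref{S3} and \ref{S4}. Sect.~\ref{S5} proves Theorem \ref{thm3} and needs only the comparison principle.

\section{Relaxed limits of principal eigenfunctions}\label{S2}
Write $Q=[0,1]\times\mathbb R$, $b=\partial_xm$ and
$$\cL_\alpha=\partial_t-\partial_{xx}-\alpha b\,\partial_x+V.$$
Let $\partial_\nu$ be the outward derivative on $\partial Q=\{0,1\}\times\mathbb R$. Open sets and neighborhoods are relative to $Q$. Solutions and barriers lie locally in $W^{2,1}_p$ for all $p<\infty$, so they and their $x$-derivatives are continuous. Differential inequalities hold almost everywhere.

For $\cL=\partial_t-\partial_{xx}+c_1\partial_x+c_0$ with bounded coefficients, we use two forms of the maximum principle; see \cite{Hess,Lieberman}.
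\begin{itemize}
\item[(M1)] \emph{Comparison.} Let $\cL v\ge0$ in a closed rectangle $R\subset Q$. Suppose $v\ge0$ on the bottom of $R$, and on each lateral side either $v\ge0$, or the side lies in $\partial Q$ and $\partial_\nu v\ge0$. Then $v\ge0$ in $R$. At the bottom, continuity of $v$ suffices.
\item[(M2)] \emph{Strong maximum principle and Hopf's lemma.} If $v\ge0$ and $\cL v>0$ in an open set $O\subset Q$, and $\partial_\nu v\ge0$ on $O\cap\partial Q$, then $v>0$ in $O$.
\end{itemize}
If $\varphi$ is the positive eigenfunction of \eqref{evp}, then (M2), applied to $\max\varphi-\varphi$ and $\varphi-\min\varphi$, gives $\min V\le\lambda(\alpha)\le\max V$.

For a sequence $(w_n)$ of continuous functions on $Q$ that is uniformly bounded above, the \emph{upper relaxed limit} is
$$w^*(z)=\sup\Big\{\limsup_{n\to\infty}w_n(z_n):\ z_n\to z\Big\}\in[-\infty,\infty).$$
It is upper semicontinuous, and passing to a subsequence can only decrease it. If $\psi$ is continuous and $w^*<\psi$ on a compact set, then $w_n<\psi$ on that set for large $n$.

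Given $\alpha_n\to\infty$, we write $\lambda_n=\lambda(\alpha_n)$, take the positive eigenfunction $\varphi_n$ with $\max\varphi_n=1$, and let $u$ be the upper relaxed limit of $(\varphi_n)$. The preceding property and periodicity give
\begin{equation}\label{max}
0\le u\le1,\qquad u=1\ \text{ at some point of }Q.
\end{equation}

Our first lemma says that relaxed limits do not decrease along the drift.

\begin{lemma}\label{transport}
Let $w_n$ be real multiples of $\varphi_n$, uniformly bounded above. If $b(\cdot,t_0)>0$ on $[x_0,x_1)$, or $b(\cdot,t_0)<0$ on $(x_1,x_0]$, then $w^*(x_0,t_0)\le w^*(x_1,t_0)$.
\end{lemma}

\begin{proof}
By symmetry we consider $x_0<x_1$. By upper semicontinuity we may assume that also $b(x_1,t_0)>0$. Fix $a>w^*(x_1,t_0)$ and $\epsilon>0$. For small $r>0$ we have $b>0$ on
$$R=Q\cap\big([x_0-r,x_1]\times[t_0-r,t_0+r]\big),$$
and $w^*<a$ on the right side of $R$. Choose $K>0$ with $a+Kr^2>\sup_n\max w_n$, and set
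$$\psi=a+\epsilon(x_1-x)+K(t-t_0)^2+K(x_0-x)_+^2 .$$
Since $\partial_x\psi\le-\epsilon$, we have $(\cL_{\alpha_n}-\lambda_n)\psi\ge\alpha_n\epsilon\min_Rb-C$ with $C$ independent of $n$. For large $n$ this is positive, and $w_n\le\psi$ on the bottom and on the right side. On the left side, either $w_n\le\psi$, or $x=0$ and $\partial_\nu\psi>0$. By (M1), $w_n\le\psi$ in $R$, which is a neighborhood of $(x_0,t_0)$. Hence $w^*(x_0,t_0)\le a+\epsilon$, and the lemma follows.
\end{proof}

The second lemma says that a repelling curve cannot by itself carry the maximum of $u$.

\begin{lemma}\label{repel}
Let $x=\kappa(t)$ be a continuous curve through $z_0=(x_0,t_0)$ that lies in $\partial Q$ or in $Q\setminus\partial Q$. Suppose that, near $z_0$,
$$u(x,t)=0\quad\text{and}\quad(x-\kappa(t))\,b(x,t)>0\qquad\text{whenever }x\ne\kappa(t).$$
If $\kappa$ is Lipschitz, or if $\partial_xb(z_0)>0$, then $u(z_0)<1$.
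\end{lemma}

\begin{proof}
Let $I=[0,1]\cap[x_0-r,x_0+r]$ and $R=I\times[t_0-\tau,t_0+\tau]$. Here $r$ is small, and $\tau$ is then taken so small that $|\kappa-x_0|<r$ on $[t_0-\tau,t_0+\tau]$. There are Lipschitz curves $\xi_n$ in $I$ such that
\begin{equation}\label{xi}
\xi_n(t_0-\tau)=\kappa(t_0-\tau),\qquad(x-\xi_n)(\xi_n'+\alpha_nb)\ge-\tfrac14\quad\text{in }R.
\end{equation}
Indeed, if $\kappa$ is Lipschitz, take $\xi_n=\kappa$ with $r$ small. Otherwise $0<x_0<1$ and $\partial_xb>0$ in $R$, and we let $\xi_n$ solve $\xi_n'=-\alpha_nb(\xi_n,t)$ with the given initial value. This solution stays in $I$, because $b$ is negative at the left end of $I$ and positive at the right end. The product in \eqref{xi} is then $\alpha_n(x-\xi_n)\big(b(x,t)-b(\xi_n,t)\big)\ge0$.

Put $K=8\|V\|_\infty+1$ and
$$\psi_n=1-K(x-\xi_n(t))^2-K(t-t_0+\tau/2).$$
For small $r$ and $\tau$ we have $\frac12\le\psi_n\le2$, and so
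$$(\cL_{\alpha_n}-\lambda_n)\psi_n=K+2K(x-\xi_n)(\xi_n'+\alpha_nb)+(V-\lambda_n)\psi_n\ge\tfrac K2-4\|V\|_\infty>0.$$
On the bottom of $R$, the function $\psi_n$ does not depend on $n$ and exceeds $u$: it is larger than $1$ at $x=\kappa(t_0-\tau)$, and $u=0$ elsewhere. On a lateral side, either $u=0$, or the side is the curve $\kappa$ itself, lying in $\partial Q$, and $\partial_\nu\psi_n=0$. By (M1), $\varphi_n\le\psi_n$ in $R$ for large $n$. Therefore $u(z_0)\le1-K\tau/2$.
\end{proof}

We treat attracting curves and flat strips together. Given $T$-periodic Lipschitz functions $0\le\underline\kappa\le\overline\kappa\le1$, define
$$q=(x-\underline\kappa(t))(x-\overline\kappa(t)),\qquad S=\{q\le0\},\qquad S^\delta=\{q\le\delta\},$$
as subsets of $Q$. The set $S^\delta\setminus S$ consists of a left and a right \emph{collar}, either of which may be empty. A nonempty collar is an \emph{inlet} if $b\,\partial_xq<0$ throughout it, and an \emph{outlet} if $b\,\partial_xq>0$ throughout it. Thus the drift points toward $S$ in an inlet and away from $S$ in an outlet.

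\begin{definition}\label{band}
Suppose that $b=0$ almost everywhere in $S$ and that, for small $\delta$, each nonempty collar is an inlet or an outlet. We call $S$ a \emph{band of level} $\lambda_S$ if for each $\mu\ne\lambda_S$, with $\sigma=\operatorname{sgn}(\lambda_S-\mu)$, there is a $T$-periodic function $\psi$ such that for all small $\delta$:
\begin{itemize}
\item[(B1)] $\sigma(\cL_0-\mu)\psi>0$ in $S^\delta$, and $\sigma\partial_\nu\psi\ge0$ on $S^\delta\cap\partial Q$;
\item[(B2)] $\sigma b\,\partial_x\psi<0$ in the inlets, and $b\,\partial_x\psi\le0$ in the outlets;
\item[(B3)] if $\sigma=1$, then $\psi>0$ in $S^\delta$; if $\sigma=-1$, then $\psi$ is positive somewhere in $S$ and negative in the outlets.
\end{itemize}
\end{definition}

These conditions do not involve $\alpha$. They give both bounds through one argument.

\begin{prop}\label{local}
Let $S$ be a band of level $\lambda_S$.
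\begin{itemize}
\item[(i)] $\limsup_{\alpha\to\infty}\lambda(\alpha)\le\lambda_S$.
\item[(ii)] If $\sup_n\lambda_n<\lambda_S$, and $u=0$ in the outlets for small $\delta$, then $u=0$ on $S$.
\end{itemize}
\end{prop}

\begin{proof}
If (i) fails, choose $\alpha_n\to\infty$ and $\mu$ with $\lambda_n\ge\mu>\lambda_S$, so that $\sigma=-1$. If (ii) fails, choose $\mu$ with $\lambda_n\le\mu<\lambda_S$, so that $\sigma=1$. In the latter case, pass to a subsequence along which $\max_{S^\delta}\varphi_n\ge c>0$. In both cases, (B1)--(B3) give
\begin{equation}\label{strict}
\sigma(\cL_{\alpha_n}-\lambda_n)\psi=\sigma(\cL_0-\mu)\psi-\alpha_n\sigma b\,\partial_x\psi+\sigma(\mu-\lambda_n)\psi>0\quad\text{in }S^\delta\cap\{\psi>0\}.
\end{equation}

Let $c_n>0$ be the minimum of $\psi/\varphi_n$ over $S^\delta$ if $\sigma=1$, and the maximum if $\sigma=-1$. Then $w_n=\sigma c_n\varphi_n$ satisfies $w_n\le\sigma\psi$ in $S^\delta$, with equality at a point $z_n$ where $\psi>0$. The $w_n$ are uniformly bounded above on $Q$: they are negative if $\sigma=-1$, and $c_n\le\max\psi/c$ if $\sigma=1$. By \eqref{strict} and (M2), applied to $\sigma\psi-w_n$ in $\{q<\delta,\ \psi>0\}$, we have $q(z_n)=\delta$. By periodicity we may assume that the $z_n$ lie in one collar and converge to a point $z$ of it.

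Suppose this collar is an outlet. If $\sigma=-1$, then $\psi(z_n)>0$ contradicts (B3). If $\sigma=1$, then $\varphi_n(z_n)=\psi(z_n)/c_n$ is bounded away from zero, which contradicts $u(z)=0$.

So the collar is an inlet. Move $z$ slightly toward $S$ at fixed time, to a point $z'$ with $0<q(z')<\delta$. This motion follows the drift, so Lemma \ref{transport} and (B2) give
$$\sigma\psi(z)\le w^*(z)\le w^*(z')\le\sigma\psi(z')<\sigma\psi(z),$$
a contradiction.
\end{proof}

\section{Nondegenerate advection: Proof of Theorem \ref{thm1}}\label{S3}
We first find the level of an attracting curve.

\begin{lemma}\label{curve}
Let $\kappa:\mathbb R\to[0,1]$ be Lipschitz and $T$-periodic. Suppose that, for some $r>0$,
\begin{equation}\label{attract}
(x-\kappa(t))\,b(x,t)<0\quad\text{whenever }(x,t)\in Q\text{ and }0<|x-\kappa(t)|\le r.
\end{equation}
Then the graph of $\kappa$ is a band of level $\hat V(\kappa)$ with no outlet.
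\end{lemma}

\begin{proof}
Here $q=(x-\kappa(t))^2$, and the nonempty collars are inlets by \eqref{attract}. Set
$$\psi=f(t)+\sigma\eta q,\qquad f(t)=\exp\int_0^t\big[\hat V(\kappa)-V(\kappa(s),s)\big]\dd s.$$
The function $f$ is positive and $T$-periodic, and
$$\sigma(\cL_0-\mu)\psi=|\hat V(\kappa)-\mu|f+\sigma\big[V(x,t)-V(\kappa(t),t)\big]f+\eta(\cL_0-\mu)q.$$
For small $\eta>0$ and $\delta>0$, both this expression and $\psi$ are positive in $S^\delta$. Finally, $\sigma\partial_\nu\psi=\eta\,\partial_\nu q\ge0$ on $\partial Q$, and $\sigma b\,\partial_x\psi=\eta b\,\partial_xq<0$ in the collars.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal M\subset Q$ be the set of spatially local maximum points. It is closed by hypothesis.

\smallskip\noindent{\bf Step 1. The upper bound.}
At a point of $\mathcal M$, nondegeneracy gives $\partial_xb<0$ or $b\ne0$. The same inequality holds in a rectangle around the point. If $(y,t)\in\mathcal M$ lies in that rectangle, then $(x-y)b(y,t)\le0$ for all $x\in[0,1]$. In either case it follows that $(x-y)b(x,t)<0$ for every other point $(x,t)$ of the rectangle. In particular, the rectangle contains at most one point of $\mathcal M$ at each time.

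Thus the set where two curves $\kappa_i,\kappa_j$ agree is open and closed in $[0,T]$. After repetitions are discarded, the curves are strictly ordered, and the periodicity of $m$ gives $\kappa_i(0)=\kappa_i(T)$. Their periodic extensions are Lipschitz and, by compactness, satisfy \eqref{attract}. Lemma \ref{curve} and Proposition \ref{local}(i) yield $\limsup_{\alpha\to\infty}\lambda(\alpha)\le\min_i\hat V(\kappa_i)$.

\smallskip\noindent{\bf Step 2. The lower bound.}
Suppose that $\sup_n\lambda_n<\min_i\hat V(\kappa_i)$ for some $\alpha_n\to\infty$. Since there are no outlets, Proposition \ref{local}(ii) gives $u=0$ on $\mathcal M$. From any point where $b\ne0$, follow the drift at fixed time until the first zero of $b$ or an endpoint of $[0,1]$. By nondegeneracy, the point reached lies in $\mathcal M$. Hence $u=0$ on $\{b\ne0\}$ by Lemma \ref{transport}.

By \eqref{max}, there is a point $z_0=(x_0,t_0)$ with $u(z_0)=1$. Then $b(z_0)=0$ and $z_0\notin\mathcal M$, so $\partial_xb(z_0)>0$. If $0<x_0<1$, the zeros of $b$ near $z_0$ form a continuous curve, and Lemma \ref{repel} gives $u(z_0)<1$. If $x_0=0$, then $(0,t)\notin\mathcal M$ for $t$ near $t_0$, so $b(0,t)\ge0$. Hence $b>0$ at nearby points with $x>0$, and Lemma \ref{repel} applies with $\kappa\equiv0$. The case $x_0=1$ is symmetric. Each case contradicts $u(z_0)=1$.
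\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{thm1}, the interior curves of local minima may be merely continuous. The curves $\xi_n$ in Lemma \ref{repel} cover this possibility. In the model case \cite[Proposition 3.1]{LLPZ}, the curve of minima is assumed to be $C^1$.
\end{remark}

\section{Spatially degenerate advection: Proof of Theorem \ref{thm2}}\label{S4}
Assume the hypotheses of Theorem \ref{thm2}. The points $\kappa_1(t),\dots,\kappa_N(t)$ form the boundary in $(0,1)$ of the zero set of $b(\cdot,t)$. Hence $\kappa_i(0)=\kappa_i(T)$, and we extend the curves and the sets $G_i$ periodically. For $i\in\mathbf E$, Lemma \ref{curve} applies to $\kappa_i$. It remains to find the level of a flat strip.

\begin{lemma}\label{flat}
For $i\in\mathbf B$, the set $S=\overline{G_i}$ is a band of level $\Lambda_i$.
\end{lemma}

\begin{proof}
By the definition of $\Lambda_i$, each Dirichlet side of $S$ borders an outlet, and each Neumann side borders an inlet or lies in $\partial Q$. Let $\phi$ be the principal eigenfunction of \eqref{strip}, and put $\ell=\kappa_{i+1}-\kappa_i$. The substitution $y=(x-\kappa_i)/\ell$ turns \eqref{strip} into a problem on a fixed interval, with continuous leading coefficient and bounded lower order coefficients. So $\phi$ is of class $W^{2,1}_p$ up to the sides. By the strong maximum principle and Hopf's lemma, $\phi>0$ except on the Dirichlet sides, where $\partial_x\phi\,\partial_xq<0$.

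Extend $\phi$ across each interior side $x=\kappa(t)$ by $\phi(x,t)=\pm\phi(2\kappa(t)-x,t)$, evenly at a Neumann side and oddly at a Dirichlet side. The extension is still of class $W^{2,1}_p$. In the collar,
$$(\partial_t-\partial_{xx})\phi(x,t)=\pm\big[(\Lambda_i-V)\phi+2\kappa'\partial_x\phi\big](2\kappa(t)-x,t),$$
so $(\cL_0-\mu)\phi$ is bounded near $S$.

Since $(\partial_xq)^2=\ell^2+4q$, we have $(\cL_0-\mu)(q^2)=-2\ell^2+O(|q|)$. We can therefore choose $K$ and $M$ large, and then $\rho\in(0,\min\ell^2/4)$ small, so that with $\chi=1+q-Kq^2$,
\begin{equation}\label{chi}
\chi>0,\qquad(\cL_0-\mu)\chi>0,\qquad-M(\cL_0-\mu)(q^2)>|(\cL_0-\mu)\phi|\qquad\text{in }\{|q|\le\rho\}.
\end{equation}
For small $\eta>0$, define
$$\psi=\phi+\sigma\eta\chi-\sigma Mq_+^2 .$$
By \eqref{chi}, $\sigma(\cL_0-\mu)\psi>0$ in $\{0<q\le\rho\}$. In $S$ we have
$$\sigma(\cL_0-\mu)\psi=|\Lambda_i-\mu|\phi+\eta(\cL_0-\mu)\chi.$$
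This is positive in $\{-\rho\le q\le0\}$ by \eqref{chi}. It is positive in $\{q\le-\rho\}$ for small $\eta$, because $\phi$ has a positive minimum there. For the same reasons, $\psi>0$ in $\{q\le-\rho\}$, and $\psi>0$ in all of $S$ if $\sigma=1$. On the sides of $S$, for small $\eta$,
$$\sigma\,\partial_x\psi\,\partial_xq=\eta\ell^2>0\quad\text{(Neumann sides)},\qquad
\psi=\sigma\eta,\ \ \partial_x\psi\,\partial_xq<0\quad\text{(Dirichlet sides)}.$$
As $\psi$ and $\partial_x\psi$ are continuous, these signs persist in the adjacent collars for small $\delta$. This gives (B1)--(B3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Lambda$ be the claimed limit. The graphs of $\kappa_i$, $i\in\mathbf E$, and the strips $\overline{G_i}$, $i\in\mathbf B$, are bands whose smallest level is $\Lambda$. By Proposition \ref{local}(i), $\limsup_{\alpha\to\infty}\lambda(\alpha)\le\Lambda$.

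Suppose that $\sup_n\lambda_n<\Lambda$ for some $\alpha_n\to\infty$. We show that $u=0$ in $G_i$ for $i\in\mathbf C$, by downward induction on $i$. The curve $\kappa_{i+1}$ belongs to one of our bands, since either $i+1\in\mathbf E$ or $i+1\in\mathbf B$. This band has an outlet only if $i+1\in\mathbf B$ and $i+2\in\mathbf C$. The outlet then lies in $G_{i+2}$, where $u=0$ by induction. By Proposition \ref{local}(ii), $u=0$ on the band, and by Lemma \ref{transport}, $u=0$ in $G_i$. Symmetrically, $u=0$ in $G_i$ for $i\in\mathbf A$.

Now $u$ vanishes in every outlet, and hence on every band by Proposition \ref{local}(ii). The remaining points of $Q$ lie on curves $\kappa_i$ with
$$(i=0\ \text{ or }\ i-1\in\mathbf A)\quad\text{and}\quad(i=N+1\ \text{ or }\ i\in\mathbf C).$$
Lemma \ref{repel} gives $u<1$ on these curves, which contradicts \eqref{max}.
\end{proof}

\section{Temporally degenerate advection: Proof of Theorem \ref{thm3}}\label{S5}
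For $f\in C([0,1])$, let $U$ be the unique solution of $\cL_\alpha U=0$ with Neumann boundary conditions and $U(\cdot,t_i)=f$. Put $P_i^\alpha f=U(\cdot,t_{i+1})$. By (M1), the linear maps $P_i^\alpha$ on $C([0,1])$ preserve order and strict positivity, and $\|U(\cdot,t)\|_\infty\le e^{(t-t_i)\|V\|_\infty}\|f\|_\infty$. Define
$$P_if=\begin{cases}
f(0)\exp\big(-\int_{t_i}^{t_{i+1}}V(0,s)\dd s\big),&i\in\mathbb A,\\
P_i^0f,&i\in\mathbb B,\\
f(1)\exp\big(-\int_{t_i}^{t_{i+1}}V(1,s)\dd s\big),&i\in\mathbb C.
\end{cases}$$

\begin{lemma}\label{step}
For each $i$ and each $f\in C([0,1])$, we have $P_i^\alpha f\to P_if$ uniformly as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
If $i\in\mathbb B$, then $P_i^\alpha=P_i$. The reflection $x\mapsto1-x$ exchanges the other two cases, so let $i\in\mathbb C$. Set
$$v=U\exp\Big(\int_{t_i}^tV(1,s)\dd s\Big)-f(1),\qquad\cL=\partial_t-\partial_{xx}-\alpha b(t)\partial_x.$$
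Then $\cL v=\big(V(1,t)-V(x,t)\big)\big(v+f(1)\big)$, and $v$ is bounded uniformly in $\alpha$. Given $\epsilon>0$, the continuity of $f$ and $V$ provides $K>0$, independent of $\alpha$, such that
$$|v(x,t_i)|\le\epsilon+K(1-x)^2,\qquad|\cL v|\le\epsilon+K(1-x)^2 .$$
Let $a$ solve $a'+2\alpha ba=K$ with $a(t_i)=K$, and put
$$\psi=a(t)(1-x)^2+\epsilon+\int_{t_i}^t\big(2a(s)+\epsilon\big)\dd s.$$
Since $a>0$, $b\ge0$ and $1-x\ge(1-x)^2$,
$$\cL\psi=a'(1-x)^2+2\alpha ba(1-x)+\epsilon\ge K(1-x)^2+\epsilon.$$
Also $\partial_\nu\psi\ge0$, so $|v|\le\psi$ by (M1). The formula
$$a(t)=Ke^{-2\alpha\int_{t_i}^tb}+K\int_{t_i}^te^{-2\alpha\int_s^tb}\dd s$$
shows that $a\le K(1+T)$, and that $a(t)\to0$ as $\alpha\to\infty$ for each $t\in(t_i,t_{i+1}]$. By dominated convergence, $\limsup_{\alpha\to\infty}\|v(\cdot,t_{i+1})\|_\infty\le(1+T)\epsilon$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

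\begin{proof}[Proof of Theorem \ref{thm3}]
If $b\equiv0$, problems \eqref{evp} and \eqref{limit} coincide. Otherwise $P=P_N\cdots P_0$ has rank one, and its range is spanned by the strictly positive function $h=P1$. So $Ph=\theta h$ with $\theta>0$, and $P$ has no other nonzero eigenvalue. The solutions of \eqref{limit} correspond, through $f=\psi(\cdot,0)$, to the solutions of $Pf=e^{-\lambda T}f$. Hence \eqref{limit} has the unique principal eigenvalue $\lambda_\infty=-T^{-1}\log\theta$.

Let $P^\alpha=P_N^\alpha\cdots P_0^\alpha$. The factors are uniformly bounded, so Lemma \ref{step} gives $P^\alpha h\to\theta h$ uniformly. Let $\varphi$ be the positive eigenfunction of \eqref{evp}. Then $g=\varphi(\cdot,0)$ satisfies $P^\alpha g=e^{-\lambda(\alpha)T}g$. Apply $P^\alpha$ to the inequalities
$$\min(g/h)\,h\le g\le\max(g/h)\,h,$$
and evaluate each result at a point where the original inequality is an equality. This gives
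$$\min_{[0,1]}\frac{P^\alpha h}{h}\le e^{-\lambda(\alpha)T}\le\max_{[0,1]}\frac{P^\alpha h}{h}.$$
Both bounds tend to $\theta$, so $\lambda(\alpha)\to\lambda_\infty$.
\end{proof}

\end{document}
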